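\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\def\R{\mathbb{R}}
\def\bT{\mathbb{T}}
\def\bS{\mathbb{S}}
\def\bG{\mathbb{G}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cF{\mathcal{F}}
\def\cB{\mathcal{B}}
\def\II{\mathrm{I}}
\def\WW{\mathrm{W}}
\def\LL{\mathrm{L}}

\title{No Jensen-Type Condition Characterises Lower Semi-Continuity for Extended Real-Valued Integrands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weak lower semi-continuity of $u\mapsto\int F(\nabla u)\,dx$ for continuous integrands with values in $[0,\infty]$. For sufficiently large target dimension we show that closed quasiconvexity, which is known to be sufficient, is not necessary. We then prove that no other variant of quasiconvexity can take its place: there is no family of Jensen inequalities whose validity is equivalent to lower semi-continuity. Both results hold for every Sobolev exponent and in every space dimension $n\geqslant2$.
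\end{abstract}

\section{Introduction}

The direct method of the Calculus of Variations depends on knowing which integrands $F$ make the functional
$$\II_F[u]:=\int_\Omega F(\nabla u(x))\,dx,\qquad u\colon\Omega\subset\R^n\to\R^m,$$
sequentially weakly lower semi-continuous on $\WW^{1,p}$. For non-negative continuous integrands of $p$-growth the answer is quasiconvexity, by the theorems of Morrey \cite{Morrey} and of Acerbi and Fusco \cite{AF}. Fonseca and M\"uller \cite{FM} extended this to constant-rank differential constraints. Upper growth bounds, however, exclude the energies of nonlinear elasticity and all problems with a pointwise constraint on the gradient. For these one needs integrands that take the value $+\infty$, and several definitions of quasiconvexity have been proposed for them. We refer to the survey \cite{BK} and to the discussion by Ball and James in \cite[Section 2.2]{BJ}.

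Each of these definitions asks that
\begin{equation}\label{eqJensen}
F(\xi)\leqslant\int F\,d\nu
\end{equation}
for all $(\xi,\nu)$ in a prescribed family of pairs, where $\xi$ is a matrix and $\nu$ a Borel probability measure. We call any requirement of this form a \emph{Jensen condition}. The $\WW^{1,p}$-quasiconvexity of Ball and Murat \cite{BM} uses the distributions of gradients of maps with affine boundary values, and it is necessary for lower semi-continuity. One can strengthen it by admitting periodic or stationary random gradients. Pedregal's \emph{closed} $\WW^{1,p}$-quasiconvexity \cite{Pedregal} uses all homogeneous $\WW^{1,p}$ gradient Young measures, and it is sufficient.

Kristensen \cite{Kristensen} showed that closed quasiconvexity is also necessary if one tests lower semi-continuity on matrix fields that are only asymptotically curl-free. Prosinski \cite{Prosinski} proved the corresponding relaxation theorem for all first-order constant-rank operators and continuous, coercive, extended real-valued integrands. These results leave two questions about the original problem, in which the fields are exact gradients. Is closed quasiconvexity necessary? If it is not, which Jensen condition is the correct one?

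Continuity of $F$ matters in the first question. The function equal to $0$ on Tartar's four matrices and to $+\infty$ elsewhere gives a lower semi-continuous functional, since all admissible maps are locally affine, but it is not closed quasiconvex (see \cite{Muller}). A continuous integrand is finite on an open set, and there the convex integration theorem of M\"uller and \v{S}ver\'ak \cite{MS} destroys examples built from laminates.

The closest earlier work is the recent paper of Campos Cordero, Kalayanamit and Kristensen \cite{CKK}. They construct a polynomial that is quasiconvex near a compact set, in the sense of affine boundary values, but has no quasiconvex extension. The obstruction is the distribution of a periodic gradient, which cannot be generated near the set under affine boundary conditions. That measure is generated by exact gradients once the boundary values are free, so it does not bear on the necessity of closed quasiconvexity.

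\subsection{Announcement of results}

Let $\cC$ be the class of continuous $F\colon\R^{m\times n}\to[0,\infty]$ for which $\{F<\infty\}$ is bounded. Such integrands are $p$-coercive for every $p$. Let $\cS$ be the class of continuous $F\colon\R^{m\times n}\to[0,\infty]$ such that $\II_F[u]\leqslant\liminf_j\II_F[u_j]$ whenever $\Omega$ is bounded and open, $u_j,u\in\WW^{1,1}_{\rm loc}$ and $u_j\to u$ in $\LL^1_{\rm loc}$. This implies sequential weak lower semi-continuity on $\WW^{1,p}$ for all $p\in[1,\infty]$, with weak* convergence when $p=\infty$.

There is an integer $m_0$ such that the following results hold for all $m\geqslant m_0$ and $n\geqslant2$.

\begin{theorem}\label{thmClosed}
There exists $G\in\cC\cap\cS$ which is not closed $\WW^{1,p}$-quasiconvex for any $p\in[1,\infty]$. More precisely, the compact set $\{G=0\}$ supports a homogeneous $\WW^{1,\infty}$ gradient Young measure whose barycentre $\xi$ satisfies $0<G(\xi)<\infty$.
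\end{theorem}

Thus the weakening of the differential constraint in \cite{Kristensen,Prosinski} cannot be avoided. Our main result says that no other choice of test measures repairs this.

\begin{theorem}\label{thmMain}
There exists $F\in\cC$ with the following properties.

i) If \eqref{eqJensen} holds at a pair $(\xi,\nu)$ for all integrands in $\cC\cap\cS$, then it holds for $F$.

ii) There is a matrix $\xi_0$ with $0<F(\xi_0)<\infty$ such that, on every bounded open set, some sequence converges to $\xi_0x$ weakly* in $\WW^{1,\infty}$ and satisfies $\II_F[u_j]\to0$.

Consequently, for any non-empty bounded open $\Omega$ and any $p\in[1,\infty]$, no Jensen condition is both necessary and sufficient, within $\cC$, for sequential weak lower semi-continuity on $\WW^{1,p}(\Omega;\R^m)$.
\end{theorem}

The last assertion follows from the other two: $F$ satisfies every necessary Jensen condition by i), while $\II_F$ is not lower semi-continuous by ii). The construction has two further consequences.

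\begin{corollary}\label{corMain}
i) There is an integrand $f(x,\xi)$, measurable in $x$, with $f(x,\cdot)\in\cC\cap\cS$ for every $x$, such that $\int f(x,\nabla u)\,dx$ is not sequentially weakly* lower semi-continuous on $\WW^{1,\infty}$.

ii) There is a bounded open set $U\subset\R^{m\times n}$ such that $0$ lies in the quasiconvex hull of a compact subset of $U$, but no sequence with $\nabla u_j\in U$ a.e.\ converges to $0$ in $\LL^1_{\rm loc}$.
\end{corollary}

By i), no condition of any kind on the individual functions $f(x,\cdot)$ characterises lower semi-continuity for $x$-dependent integrands. By ii), the rank-one convex hull in the theorem of \cite{MS} cannot be replaced by the quasiconvex hull, even if no boundary values are prescribed.

Our value of $m_0$ comes from a compactness argument and is not explicit. We do not decide these questions in small dimensions or for integrands that are finite everywhere.

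The proofs use two rigid surfaces of matrices. The first is the range of a periodic gradient which passes through its own mean. We cut a small hole around the mean. A Young measure can avoid the hole by replacing it with a finer copy of the oscillation, infinitely many times. An exact gradient cannot, because the finer copy would have to spread out of the hole. This gives Theorem \ref{thmClosed}. The second surface describes thin stripes, inside which we switch off the first constraint. A flux inequality forces the stripes to have vanishing area. They suffice to destroy lower semi-continuity, but no necessary Jensen condition detects them.

The three-wave structure goes back to \v{S}ver\'ak \cite{Sverak}. The idea that a rigid periodic pattern must propagate is central in \cite{CKK}. Combining a Taylor expansion with a small BMO norm is a device of Kristensen and Taheri \cite{KT}. Separating sets of gradients along curves without rank-one tangents is in the spirit of Faraco and Sz\'ekelyhidi \cite{FS}.

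Section 2 introduces the surfaces and their rigidity properties. Section 3 contains the proofs of the results above. Three auxiliary lemmas are proved in the Appendix.

\section{Notation and preliminary results}

We use the basic theory of gradient Young measures as presented in \cite{KP,Muller}. We write $Q(x,r):=x+(-r,r)^2$, and $tQ$ for the concentric dilate of a square $Q$. Put
$$\Theta_0(t):=\max\{0,-\log(-t)\}\ \text{ for }t<0,\qquad\Theta_0(t):=\infty\ \text{ for }t\geqslant0,\qquad B_r(\xi):=\Theta_0(|\xi|-r-1).$$
The function $\Theta_0$ is convex, non-decreasing and continuous. The convex integrand $B_r\in\cC\cap\cS$ vanishes for $|\xi|\leqslant r$.

The class $\cS$ is closed under sums. An integrand in $\cS$ remains in $\cS$ when regarded as a function of a larger matrix. For additional rows this is clear. For additional columns, pass to a subsequence that converges on almost every slice and apply Fatou's lemma. Adding a suitable $B_r$ then restores membership of $\cC$. We therefore carry out the constructions for $n=2$.

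\begin{lemma}\label{lemBlow}
Let $F\in\cC$. Suppose that \eqref{eqJensen} holds whenever, on $Q(0,1)$, a sequence $u_j$ with $\sup_j\II_F[u_j]<\infty$ converges uniformly to $\xi x$ and $\nabla u_j$ generates the homogeneous Young measure $\nu$. Then $F\in\cS$.
\end{lemma}
\begin{proof}
Let $u_j\to u$ have energies converging to a finite limit. The gradients are uniformly bounded, so we may assume that they generate a Young measure $(\nu_x)$ and that $F(\nabla u_j)\,dx$ converges weakly* to a measure $\lambda$. Almost every $x$ is a point of differentiability of $u$, a Lebesgue point of $(\nu_x)$ and a point of finite upper density of $\lambda$. A diagonal sequence of blow-ups at such a point satisfies the hypothesis with $\xi=\nabla u(x)$ and $\nu=\nu_x$. Hence $\II_F[u]\leqslant\iint F\,d\nu_x\,dx\leqslant\lim_j\II_F[u_j]$.
\end{proof}

Let $\bG$ be either the torus $\bT=\R^2/\mathbb Z^2$ or the cylinder $\bS=\R\times(\R/\mathbb Z)$. For the torus put $\widehat\bG=\bT$ and $o=0$. For the cylinder let $\widehat\bG=\bS\cup\{o\}$ be the one-point compactification. Let $\cV$ consist of the smooth $f\colon\bG\to\R$ with $\nabla f(o)=0$. On $\bS$ we take this to mean that both $f$ and $\nabla f$ tend to zero at infinity. Functions on $\bG$ are identified with periodic functions on $\R^2$.

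\begin{lemma}\label{lemSurface}
There is a map $\varphi\colon\bG\to\R^d$, with components in $\cV$ and bounded second derivatives, such that $\Phi:=\nabla\varphi$ is injective on $\widehat\bG$ and is an immersion on $\bG$. The compact set $M:=\Phi(\widehat\bG)$ contains $0$. It is the zero set of a smooth vector-valued map $\Psi$ on $\R^{d\times2}$ which is constant outside a ball and satisfies
\begin{equation}\label{eqElliptic}
|D\Psi(X)(a\otimes b)|\geqslant c|a||b|\qquad\text{for all $X$ near $M$.}
\end{equation}
For the torus, $\varphi$ is injective and $\dist(X,M)\leqslant C|\Psi(X)|$ near $M$.
\end{lemma}

The proof is in the Appendix. We make $M$ rigid by adding many components. Choose $f_1,f_2,\ldots\in\cV$, compactly supported in $\bG$, whose gradients are uniformly dense among the gradients of functions in $\cV$. Then $\nabla f_i=\Gamma_i\circ\Phi$ for some $\Gamma_i\in C_c^\infty(\R^{d\times2};\R^2)$. For $\xi=(X,X_1,\ldots,X_N)\in\R^{(d+N)\times2}$ define
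$$R(\xi):=|\Psi(X)|^2+\sum_{i=1}^N|X_i-\Gamma_i(X)|^2 .$$
The map $P:=(\varphi,f_1,\ldots,f_N)$ satisfies $R(\nabla P)=0$, and $R(0)=0$.

A locally Lipschitz map $u=(v,v_1,\ldots,v_N)$ with $R(\nabla u)\leqslant\delta^2$ a.e.\ will be called an $(N,\delta)$-\emph{solution}. For small $\delta$ the block $\nabla v$ is uniformly close to $M$. Solutions are preserved by the rescaling $u\mapsto s^{-1}u(x+s\,\cdot)$, for $s$ of either sign. A \emph{pattern} is a map $v$ with $\nabla v(x)=\Phi(x/s+a)$ for some $s\neq0$ and $a\in\R^2$.

\begin{lemma}\label{lemHull}
Let $\mu$ be a probability measure on $\widehat\bG$ and put $\ell(f):=\int\nabla f\,d\mu$. Suppose that
\begin{equation}\label{eqMinors}
\int\nabla f\wedge\nabla g\,d\mu=\ell(f)\wedge\ell(g)\qquad\text{for all }f,g\in\cV.
\end{equation}
Then either $\ell=0$ on $\cV$, or $\mu$ is a Dirac mass.
\end{lemma}
\begin{proof}
Let $\bG':=\widehat\bG\setminus\{o\}$. If the distribution $\ell$ vanishes on $\bG'$, then $\mu$ is a multiple of Lebesgue measure there. On the cylinder the multiple is zero. In both cases $\ell=0$ on $\cV$.

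Otherwise choose $\theta\in\bG'$ in the support of $\ell$. There are test functions $g_k$, with supports shrinking to $\theta$, such that $\ell(g_k)\neq0$ and $\ell(g_k)/|\ell(g_k)|$ converges to a unit vector $e$. If $f\in\cV$ is affine near $\theta$, then \eqref{eqMinors} gives $(\ell(f)-\nabla f(\theta))\wedge\ell(g_k)=0$ for large $k$. Hence $(\ell(f)-\nabla f(\theta))\wedge e=0$, and by density this holds for all $f\in\cV$. So the derivative of $\mu-\delta_\theta$ in the direction $e^\perp$ vanishes on $\bG'$. Such a measure has no atoms in $\bG'$, and therefore $\mu(\{\theta\})=1$.
\end{proof}

\begin{lemma}\label{lemEntire}
Let $\theta\colon\R^2\to\widehat\bG$ be measurable, and suppose that $(\nabla f)\circ\theta$ is curl-free for all $f\in\cV$. Then $\theta$ is constant, or $\theta(x)=\lambda x+a$ with $\lambda\in\R\setminus\{0\}$.
\end{lemma}
\begin{proof}
On the torus take $f$ depending only on $\theta_1$, on $\theta_2$, or on $\theta_1+\theta_2$. It follows that
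$$e^{2\pi i\theta_1}=z_1(x_1),\qquad e^{2\pi i\theta_2}=z_2(x_2),\qquad z_1(x_1)z_2(x_2)=z_3(x_1+x_2).$$
Integrating the last identity against a test function of one variable shows that $z_1$ and $z_2$ are smooth. It then gives $z_1'/z_1=z_2'/z_2$, so both sides are constant.

On the cylinder, taking $f=q(\theta_1)$ with $q\in C_c^\infty(\R)$ shows that $\theta_1=\alpha(x_1)$, where we write $\alpha=\infty$ if $\theta=o$. Put $z=e^{2\pi i\theta_2}$ where $\alpha$ is finite, and $z=0$ elsewhere. Taking $f=q(\theta_1)e^{2\pi i\theta_2}$ gives
\begin{equation}\label{eqCyl}
2\pi i\,\partial_1(q(\alpha)z)=\partial_2(q'(\alpha)z).
\end{equation}
Thus $m_q(x_1):=q(\alpha(x_1))\int z\psi(x_2)\,dx_2$ is Lipschitz for every test function $\psi$. Unless $\theta\equiv o$, some $m_q$ is non-zero on an interval, and there $\alpha=m_{tq(t)}/m_q$ is locally Lipschitz.

On any interval where $\alpha$ is finite and locally Lipschitz, we may use \eqref{eqCyl} with $q$ locally equal to $1$ and to $t$. This gives $\partial_1z=0$ and $\partial_2z=2\pi i\alpha'z$, so $\theta=\lambda x+a$ over that interval. At a finite endpoint we can choose $q$ and $\psi$ with $m_q\neq0$, and so extend the interval. Hence the formula holds on $\R^2$.
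\end{proof}

\begin{lemma}\label{lemCompact}
Let $u^j$ be $(N_j,\delta_j)$-solutions on squares exhausting $\R^2$, with $N_j\to\infty$, $\delta_j\to0$ and $v^j(0)=0$. Then a subsequence of $v^j$ converges locally uniformly to a linear map or to a pattern. Unless the limit is zero, the gradients converge in $\LL^2_{\rm loc}$.
\end{lemma}
\begin{proof}
Choose measurable $\theta^j$ with $\nabla v^j-\Phi(\theta^j)\to0$ uniformly. Then $\nabla v_i^j-\nabla f_i(\theta^j)\to0$ uniformly for each $i$. Let $(\mu_x)$ be a Young measure generated by a subsequence of $\theta^j$. For each $f_i$ the field $x\mapsto\int\nabla f_i\,d\mu_x$ is curl-free. By weak continuity of Jacobians, almost every $\mu_x$ satisfies \eqref{eqMinors} for all pairs $f_i,f_k$. Both facts extend to $\cV$ by density.

By Lemma \ref{lemHull} we have $\int\nabla f\,d\mu_x=\nabla f(\theta(x))$, with $\mu_x=\delta_{\theta(x)}$ wherever $\theta(x)\neq o$. The map $\theta$ is measurable because $\Phi\circ\theta$ is. Now apply Lemma \ref{lemEntire}.
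\end{proof}

For a Lipschitz map $v$ and a square $Q$ write
$$A(Q):=\fint_Q\nabla v\,dx,\qquad E_q(Q):=\Big(\fint_Q|\nabla v-A(Q)|^q\,dx\Big)^{1/q},\qquad E:=E_2 .$$
The next two estimates are standard. Their proofs are in the Appendix.

\begin{lemma}\label{lemDecay}
There is $\sigma\in(0,1/2)$ such that, if $A(Q)$ is sufficiently close to $M$, then
$$E(\sigma Q)\leqslant\tfrac18E(Q)+C\Big(\fint_Q|\Psi(\nabla v)|^2\,dx\Big)^{1/2}+CE_4(Q)^2 .$$
\end{lemma}

\begin{lemma}\label{lemBMO}
Let $\cF$ be a disjoint family of dyadic subsquares of $Q$. Suppose that $E(Q')\leqslant\beta$ for every dyadic $Q'\subset Q$ not contained in a member of $\cF$. Let $X^\cF$ be obtained from $\nabla v$ by averaging on each member of $\cF$. Then
$$\fint_Q|X^\cF-A(Q)|^4\,dx\leqslant C\beta^2E(Q)^2,\qquad E_4(Q)^4\leqslant C\beta^2E(Q)^2+C\|\nabla v\|_\infty^4\frac{|\bigcup\cF|}{|Q|}.$$
\end{lemma}

We fix $\varrho>0$. Its value for the cylinder is specified in Section \ref{secStripes}, and for the torus any value will do. The remaining parameters are chosen separately for the two surfaces, in the order
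$$\beta,\ \kappa\ \text{(small)},\qquad L\ \text{(large)},\qquad\tau\ \text{(small)},\qquad N,\ \Lambda\ \text{(large)},\qquad\delta\ \text{(small)}.$$
In estimates for solutions, the constants $c$ and $C$ do not depend on these parameters unless a subscript says so.

\begin{defi}
Let $u$ be a solution on an open set $D$. A square $Q$ is \emph{deep} if $\Lambda Q\subset D$. It is \emph{flat} if $\min\{|A(Q)|,E(Q)\}\leqslant\beta$ and $|A(Q')-A(Q)|\leqslant\beta$ for all squares $Q'\subset Q$ whose side is at least $\sigma$ times that of $Q$.

A \emph{node} is a pair $(x,s)$, with $s\neq0$ and $Q(x,10|s|)\subset D$, such that
$$\int_{Q(0,10)}|\nabla v(x+sy)-\Phi(y)|^2\,dy\leqslant\tau^2 .$$
It is deep if $Q(x,|s|)$ is deep. A node $(x',s')$ is an \emph{$e$-successor} of $(x,s)$ if
\begin{equation}\label{eqSucc}
|x'-x-se|+|s'-s|\leqslant\kappa|s| .
\end{equation}
Here $e\in\{\pm e_1,\pm e_2\}$ for the torus, and $e=\pm e_2$ for the cylinder.
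\end{defi}

Subsquares of deep squares are deep. Since $\nabla v$ is bounded, for small $\tau$ every node satisfies
\begin{equation}\label{eqValues}
|v(x+sy)-v(x)-s(\varphi(y)-\varphi(0))|\leqslant\kappa|s|\qquad\text{for }y\in Q(0,10).
\end{equation}

\begin{proposition}\label{propNodes}
With the parameters chosen in the above order, every $(N,\delta)$-solution has the following properties.

a) If $Q(x,r)$ is deep and not flat, there is a node $(x',s)$ with $|x'-x|\leqslant L|s|$ and $r/L\leqslant|s|\leqslant Lr$.

b) Every deep node has an $e$-successor for each admissible $e$.

c) If two nodes satisfy \eqref{eqSucc} with $1/10$ in place of $\kappa$, then they satisfy \eqref{eqSucc}.

d) If $Q$ is deep, $|A(Q)|\geqslant\varrho/2$ and $E(Q)\leqslant\beta$, then $E(Q')\leqslant\beta$ for the four dyadic children $Q'$ of $Q$.
\end{proposition}
\begin{proof}
We first examine a pattern $\nabla v=\Phi(\cdot/s+a)$. It has the exact nodes $(s(k-a),s)$, where $k$ is a period of $\bG$.

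If $|s|$ is large, then $\nabla v$ is almost constant on $Q(0,1)$. If $|s|$ is small, then all the means in the definition of flatness are $O(|s|)$, since $\varphi$ is bounded. On the cylinder, for intermediate $s$ and large $|a_1|$, the gradient is small on $Q(0,1)$. Hence, for a suitable $L=L(\beta)$, either $Q(0,1)$ is flat with $\beta/2$ in place of $\beta$, or there is an exact node as in a).

If the parameters of a sequence of patterns degenerate in one of these three ways, then all weak limits of the gradients are constant. Moreover, $\Phi(\cdot/s+a)=\Phi$ on a square forces $s=1$ and $a$ to be a period. So, for small $\tau$, a linear map or pattern whose gradient is $10\tau$-close to $\Phi$ in $\LL^2(Q(0,5))$ is a pattern with an exact node $(x',s')$ satisfying $|x'|+|s'-1|\leqslant\kappa/10$. Then $(x'+s'e,s')$ is an exact node and an $e$-successor of $(0,1)$. To prove c), rescale the first node to $(0,1)$ and apply this observation to the pattern defined by the second.

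Next suppose that the mean of $\Phi$ on $Q(a,r)$ has norm at least $\varrho/2$. Then $r$ is bounded and $a$ lies in a compact subset of $\bG$. If also $E\leqslant\beta$ with $\beta$ small, then $r$ must be small. In that case $E=(1+O(r))\,r|D\Phi(a)|/\sqrt3$, so $E\leqslant3\beta/4$ on each child.

Finally, suppose that a), b) or d) fails for a sequence with $N,\Lambda\to\infty$ and $\delta\to0$. Rescale the offending square to $Q(0,1)$, or the offending node to $(0,1)$, and apply Lemma \ref{lemCompact}. If the limit is zero, then the square is eventually flat, and the hypotheses of b) and d) eventually fail. Otherwise the gradients converge strongly, so exact nodes of the limit are eventually nodes, and $E$ converges on every square. The preceding observations, together with $E=0$ for a linear limit, give a contradiction.
\end{proof}

Call a square \emph{good} if $E_4(Q)^2\leqslant C_*\beta E(Q)$, where $C_*$ is the constant produced by the next proof. A good square has $E(Q)\leqslant C_*\beta$, so $A(Q)$ is close to $M$.

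\begin{lemma}\label{lemGood}
Let $Q$ be deep, and let $\cB$ be the union of its dyadic subsquares that are not flat. Then
\begin{equation}\label{eqExcess}
E(Q)^2\leqslant C\beta^2+C|\cB|/|Q| .
\end{equation}
The square $Q$ is good if $\cB$ is empty. It is also good if $|A(Q)|\geqslant\varrho$ and $E(Q)\leqslant\beta$.
\end{lemma}
\begin{proof}
For \eqref{eqExcess} we may assume that $Q$ is flat and $|A(Q)|\leqslant\beta$. Consider the maximal dyadic subsquares that either are not flat or have $|A|>\beta$. Outside them $|\nabla v|\leqslant\beta$ a.e. The flat ones among them have $|A|\leqslant2\beta$ and $E\leqslant\beta$. This proves \eqref{eqExcess}. If $\cB$ is empty, apply \eqref{eqExcess} to all dyadic subsquares, and then Lemma \ref{lemBMO} with $\cF$ empty.

For the last assertion let $\cF$ consist of the maximal dyadic subsquares with $|A|<\varrho/2$. Lemma \ref{lemBMO} applies by Proposition \ref{propNodes} d). Since $|X^\cF-A(Q)|\geqslant\varrho/2$ on $\bigcup\cF$, its first inequality gives $|\bigcup\cF|\leqslant C\beta^2E(Q)^2|Q|$. Its second inequality now shows that $Q$ is good.
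\end{proof}

The last preliminary result says that the averaged gradient cannot cross a set on which the allowed distance to $M$ shrinks to zero.

\begin{lemma}\label{lemPinch}
Let $Z$ be closed and non-empty, and let a solution satisfy $|\Psi(\nabla v)|\leqslant\delta\dist(\nabla v,Z)$ a.e. Put
$$d_Z(Q):=\dist(A(Q),Z),\qquad e_Z(Q):=E(Q)-\tfrac\sigma4d_Z(Q).$$
If $Q$ is good, then
$$E(\sigma Q)\leqslant\tfrac14E(Q)+C\delta,\qquad e_Z(\sigma Q)\leqslant\tfrac12e_Z(Q).$$
If $e_Z(Q)\leqslant0$ and $A(Q)\notin Z$, then $A(\sigma Q)$ lies in the same component of the complement of $Z$ as $A(Q)$.
\end{lemma}
\begin{proof}
The quadratic mean of $\Psi(\nabla v)$ on $Q$ is at most $\delta\min\{1,d_Z(Q)+E(Q)\}$. Lemma \ref{lemDecay} therefore gives the first inequality, and also $E(\sigma Q)\leqslant\frac14E(Q)+\frac\sigma8d_Z(Q)$. The remaining claims follow from this and from $|A(\sigma Q)-A(Q)|\leqslant E(Q)/\sigma$.
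\end{proof}

\section{Jensen's inequality and lower semi-continuity}

\subsection{Calm sequences}

Let $u_j$ be solutions on $Q(0,1)$ which converge uniformly to $\bar\xi x$ and whose gradients generate a homogeneous Young measure $\nu$. From now on $v_j$ denotes the first block of $u_j$. Put $r_0:=1/(10\Lambda)$, and let $\cB_j$ be the union of all squares $Q(x,r)$, with $x\in Q(0,r_0)$ and $r\leqslant r_0$, that are not flat for $u_j$. We call the sequence \emph{calm} if $|\cB_j|\to0$. Let $\bar X$ be the first block of $\bar\xi$, and let $V:=\int|X-\bar X|^2\,d\nu$.

\begin{proposition}\label{propCalm}
For a calm sequence,
$$\int|\Psi(X)|^2\,d\nu\geqslant|\Psi(\bar X)|^2+2cV,\qquad\int R\,d\nu\geqslant R(\bar\xi)+cV .$$
In particular, if $q$ is a fixed function with bounded second derivatives and $\delta$ is small, then $R(\xi)-\delta^2q(X)$ satisfies Jensen's inequality for $\nu$.
\end{proposition}
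\begin{proof}
Let $\cF_j$ consist of the maximal dyadic subsquares of $Q(0,r_0)$ in which $\cB_j$ has density greater than $\beta^2$. Their total area tends to zero. By \eqref{eqExcess}, Lemma \ref{lemBMO} applies with $C\beta$ in place of $\beta$. Passing to the limit, with $Y:=X-\bar X$, we obtain $\int|Y|^4\,d\nu\leqslant C\beta^2V$. Hence $V\leqslant C\beta^2$ and $\int|Y|^3\,d\nu\leqslant C\beta V$. In particular $\bar X$ is close to $M$ and $|\Psi(\bar X)|\leqslant C\beta$. Taylor's formula now yields
$$\int|\Psi(X)|^2\,d\nu\geqslant|\Psi(\bar X)|^2+\int|D\Psi(\bar X)Y|^2\,d\nu-C\beta V .$$
Rank-one convex quadratic forms are quasiconvex, so by \eqref{eqElliptic} the last integral is at least a fixed multiple of $V$. This proves the first inequality, and it shows that $V\leqslant C\delta^2$.

The vector $b_i:=\int(X_i-\Gamma_i(X))\,d\nu$ has norm at most $\delta$ and differs from $\bar X_i-\Gamma_i(\bar X)$ by at most $C_NV$. Thus
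$$|\bar X_i-\Gamma_i(\bar X)|^2\leqslant\int|X_i-\Gamma_i(X)|^2\,d\nu+C_N\delta V .$$
The second inequality follows because $\delta$ is chosen after $N$. Finally, $|\int q\,d\nu-q(\bar X)|\leqslant C_qV$.
\end{proof}

\subsection{Closed quasiconvexity is not necessary}

In this subsection $\bG=\bT$. For $a>0$ define
$$g_a(\xi):=R(\xi)-\delta^2\Big(\frac{|X|^2}{1+|X|^2}-a^2\Big),\qquad G_a:=\Theta_0\Big(\frac{g_a}{\delta^2a^2}\Big).$$
Then $G_a\in\cC$ and $G_a(0)=\infty$. A map of finite energy is a solution and satisfies
\begin{equation}\label{eqHole}
|\Psi(\nabla v)|\leqslant\delta|\nabla v|,\qquad|\nabla v|\geqslant a\qquad\text{a.e.}
\end{equation}
We first show that a fine oscillation cannot stay confined to a small region.

\begin{lemma}\label{lemSpread}
If $(0,1)$ is a node of a solution on $Q(0,2\Lambda)$, then there is no node $(x,s)$ with $x\in Q(0,3)$ and $|s|\leqslant1/10$.
\end{lemma}
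\begin{proof}
Suppose that $(x_0,s_0)$ is such a node. By induction on $k_1+k_2$ we construct nodes $(x_k,s_k)$, $k\in\mathbb N_0^2$, such that node $k+e_i$ is an $e_i$-successor of node $k$. On the axes we use Proposition \ref{propNodes} b). As node $k+e_1+e_2$ we take an $e_2$-successor of node $k+e_1$. It satisfies \eqref{eqSucc} relative to node $k+e_2$, with $e=e_1$ and with $C\kappa$ in place of $\kappa$. By c) it is therefore an $e_1$-successor of that node.

Along an increasing lattice path from $0$ to $k$, the sum of the step sizes $|s_l|$ is at most $C|x_k-x_0|$. Hence $|s_k|\leqslant|s_0|+C\kappa|x_k-x_0|$, and the construction continues as long as all $|x_k-x_0|<1/10$.

We claim that this inequality eventually fails. Otherwise the array is infinite and the sums of $|s_k|$ along its first row are bounded. Consider a square block of the array with $l$ steps in each direction. Define the length of a row or column of the block as the sum of its $l$ step sizes, and let $\mathcal L$ be the largest of these lengths. Comparing coordinates around a rectangle shows that the lengths of any two rows differ by at most $4\kappa\mathcal L$. The same holds for columns. The first $l$ rows and the first $l$ columns have the same total length. Hence every row and column has length at least $(1-8\kappa)\mathcal L$. Two adjacent blocks share a column, so doubling $l$ multiplies $\mathcal L$ by at least $2(1-8\kappa)^2>3/2$. This contradicts boundedness.

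We thus reach a node with $1/10\leqslant|x_k-x_0|\leqslant3/10$. By \eqref{eqValues}, \eqref{eqSucc} and periodicity, $v$ changes by at most $C\kappa|s_l|$ in each step. Hence $|v(x_k)-v(x_0)|\leqslant C\kappa$. Applying \eqref{eqValues} at the node $(0,1)$ gives $|\varphi(x_k)-\varphi(x_0)|\leqslant C\kappa$. For small $\kappa$ this contradicts the injectivity of $\varphi$ on $\bT$.
\end{proof}

\begin{proposition}\label{propG}
For every $a>0$ we have $G_a\in\cS$.
\end{proposition}
\begin{proof}
We claim that a map of finite energy on $D$ has no node $(x,s)$ with $Q(x,2\Lambda|s|)\subset D$. Suppose that it has one, and rescale it to $(0,1)$. Put $r_1:=1/(10L^2)$. By Lemma \ref{lemSpread} and Proposition \ref{propNodes} a), every $Q(y,r)$ with $y\in Q(0,2)$ and $r\leqslant r_1$ is flat. Those with $y\in Q(0,1)$ are therefore good.

Let $\pi$ be the nearest point projection onto the manifold $M$, and let $Q_0:=[-1/4,1/4]^2$. The maps
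$$\theta_r(y):=\Phi^{-1}\big(\pi(A(Q(y,r)))\big),\qquad y\in Q_0,\quad0<r\leqslant r_1,$$
are jointly continuous in $y$ and $r$. For $r\in[\sigma r_1,r_1]$, the definition of a node gives
\begin{equation}\label{eqStart}
|A(Q(y,r))-\Phi(y)|\leqslant C(r_1+\tau/r_1),
\end{equation}
which is as small as we wish. So we may lift the family $\theta_r$ to $\R^2$ in such a way that $\theta_{r_1}$ is close to the identity.

We use Lemma \ref{lemPinch} with $Z=\{0\}$. If $\pi(A(Q))=0$, then \eqref{eqHole} gives
$$d_Z(Q)=\dist(A(Q),M)\leqslant E(Q)+C\delta\,(d_Z(Q)+E(Q)).$$
Hence $d_Z(Q)\leqslant2E(Q)$. Since also $a\leqslant d_Z(Q)+E(Q)$, we obtain
\begin{equation}\label{eqZero}
\theta_r(y)=0\quad\Longrightarrow\quad e_Z(Q(y,r))\geqslant a/6 .
\end{equation}
For $y\in\partial Q_0$ and $r\in[\sigma r_1,r_1]$ we have $e_Z\leqslant0$, by \eqref{eqStart} and $E\leqslant C_*\beta$. Lemma \ref{lemPinch} extends this to all $r\leqslant r_1$. Thus $\theta_r$ never vanishes on $\partial Q_0$. By homotopy invariance of the degree it vanishes somewhere in $Q_0$ for every $r$. On the other hand, Lemma \ref{lemPinch} gives $e_Z(Q(y,\sigma^kr_1))\leqslant2^{-k}C_*\beta$ throughout $Q_0$. For large $k$ this contradicts \eqref{eqZero}, and the claim is proved.

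Now take a sequence as in Lemma \ref{lemBlow}. Since $\varphi$ is not affine, \eqref{eqValues} implies that every node of $u_j$ satisfies
\begin{equation}\label{eqSize}
|s|\leqslant\varepsilon_j:=C\|v_j-\bar Xx\|_\infty+1/j\longrightarrow0 .
\end{equation}
By the claim and Proposition \ref{propNodes} a), the set $\cB_j$ is empty for large $j$. Proposition \ref{propCalm} gives Jensen's inequality for $g_a$. It follows for $G_a$ because $\Theta_0$ is convex and non-decreasing.
\end{proof}

We next show that the hole can be avoided outside a union of thin strips. The quantitative information on the strips is needed only for Theorem \ref{thmMain}.

\begin{proposition}\label{propNest}
For every $K\geqslant10$ there are $a>0$, a matrix $\xi_*$ with $0<G_a(\xi_*)<\infty$, equi-Lipschitz maps $u_j\to\xi_*x$ on $Q(0,1)$, and finite families $\mathcal E_j$ of intervals of length less than one, such that:

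i) $G_a(\nabla u_j(x))=0$ for a.e.\ $x$ with $x_1,x_2\notin\bigcup\mathcal E_j$;

ii) the concentric dilates $KI$, $I\in\mathcal E_j$, are pairwise disjoint;

iii) $\sum_{I\in\mathcal E_j}|I|\,(1+\log(1/|I|))\to0$.
\end{proposition}
\begin{proof}
On $Q(0,1/2)\setminus Q(0,1/4)$ the matrix $\Phi$ stays away from zero. Hence there is $h_0>0$ such that $G_a(\nabla P(y)+\zeta)=0$ for all $y$ in this set, all $|\zeta|\leqslant2h_0$ and all small $a$. Since $\nabla P(0)=0$, we can choose $h\leqslant1/(10K)$ with $|\nabla P|\leqslant h_0$ on $Q(0,h)$. We then take $a$ so small that also $G_a(\nabla P)=0$ on $Q(0,1/2)\setminus Q(0,h)$. By continuity, some $\xi_*\in\nabla P(Q(0,h))$ satisfies $0<G_a(\xi_*)<\infty$. In the rest of this proof constants may depend on all the choices made so far.

Fix $j\geqslant2$, and suppose that $|\nabla u|\leqslant h_0$ on a square $Q$. Divide $Q$ into $j^2$ cells of side $s$. Let $T\colon Q\to Q$ act in each cell, in each coordinate, by collapsing the middle half to the centre and stretching the outer quarters by the factor two. Let $\chi$ be a cut-off function that vanishes on $\partial Q$, equals $1$ outside the boundary layer of width $hs$, and satisfies $|\nabla\chi|\leqslant2/(hs)$. Replace $u$ on $Q$ by
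$$u+\chi\Big(u\circ T-u+sP\Big(\frac{x-c}{s}\Big)\Big),$$
where $c$ is the centre of any cell. This changes $u$ by $O(s)$, preserves its boundary values, and gives a gradient bounded independently of $j$ and $Q$. The new map has $G_a(\nabla u)=0$ outside the boundary layer and the squares $Q(c,hs)$. On each of these squares its gradient is $\nabla P((x-c)/s)$, which has norm at most $h_0$, so the operation can be repeated there.

Start from $\xi_*x$ on $Q(0,1)$ and perform $j$ generations of this operation to obtain $u_j$. The cells of generation $k=0,\ldots,j-1$ have side $s_k=2(2h)^kj^{-k-1}$, so $u_j\to\xi_*x$ uniformly. The squares of generation $k$ are the products of pairs of intervals from a family of $j^k$ intervals. Let $\mathcal E_j$ consist of the two end pieces, of length $hs_k$, of each of these intervals for $k<j$, together with the $j^j$ intervals of generation $j$. Then i) holds.

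The $K$-dilates of the end pieces of an interval of generation $k$ lie within $s_k/10$ of its endpoints. By induction, the $K$-dilates of all later intervals arising in one of its cells lie within $s_k/10$ of the centre of that cell. This gives ii). Finally, the sum in iii) is at most
$$C\,\frac{\log j}{j}\sum_{k\geqslant0}(k+1)(2h)^k+C(2h)^j\,j\log j\longrightarrow0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmClosed}]
Take $G=G_a$ with $a$ from Proposition \ref{propNest}. It belongs to $\cS$ by Proposition \ref{propG}. A subsequence of $\nabla u_j$ generates a Young measure $(\nu_x)$ with barycentre $\xi_*$. By i) and iii) it is supported in $\{G=0\}$. Almost every $\nu_x$ is a homogeneous $\WW^{1,\infty}$ gradient Young measure. Larger $m$ and $n$ are obtained as explained at the beginning of Section 2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corMain}]
For i), choose a subsequence along which the total lengths of the families $\mathcal E_j$ have sum less than $1$. Let $S\subset Q(0,1)$ be the set of points neither of whose coordinates lies in any of these intervals, so that $|S|>0$. Let $r\geqslant\sup_j\|\nabla u_j\|_\infty$. Put $f(x,\cdot)=B_r+G_a$ for $x\in S$ and $f(x,\cdot)=B_r$ otherwise. Then $u_j$ has energy zero, while its limit has positive energy.

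For ii), take $U=\{G_a<\infty\}$. Starting the construction of Proposition \ref{propNest} from the zero map gives a gradient Young measure on $\{G_a=0\}$ with barycentre $0$. On the other hand, $G_{a/2}\in\cS$ vanishes on $U$ and is infinite at $0$.
\end{proof}

\subsection{Stripes}\label{secStripes}

In this subsection $\bG=\bS$. Let $W$ be a thin open normal tube over $\Phi(\{|\theta_1|<7/2\})$. We choose it so that $\overline W\cap M=\Phi(\{|\theta_1|\leqslant7/2\})$ and so that the nearest point projection onto $M$ is smooth near $\overline W$. For $X\in W$, let $t(X)$ be the coordinate $\theta_1$ of the nearest point. Fix $\varrho>0$ with $|X|\geqslant4\varrho$ on $\overline W$. Define the disjoint open sets
$$O_i:=\{X\in W:|t(X)-i|<1/2\}\quad(i=-3,\ldots,3),\qquad O_\infty:=\R^{d\times2}\setminus\overline W .$$
We say that the matrices in $O_i$ have \emph{label} $i$. Let $Z\subset\overline W$ be the set of matrices with no label. It meets $M$ in eight circles. Choose a smooth function $b$, with bounded derivatives and zero set $Z$, such that $0\leqslant b\leqslant\min\{1,\dist(\cdot,Z)\}$. Put
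$$g(\xi):=R(\xi)-\delta^2b(X)^2 .$$

Both $P$ and $\nabla P$ decay as $|\theta_1|\to\infty$, and $g(0)<0$. So, for a large $K\geqslant10$, we may cut $P$ off to obtain a map $\widetilde P$ with the following properties. It equals $P$ for $|\theta_1|\leqslant K/2-1$ and vanishes for $|\theta_1|\geqslant K/2$. In between, its gradient has label $\infty$ and satisfies $g\leqslant g(0)/2$. Then $g(\nabla\widetilde P)<0$ a.e.

Choose $t_k\downarrow0$, with $t_1<-g(0)/2$, such that $\{g(\nabla\widetilde P)>-t_k\}\subset\bS$ has area at most $2^{-k}$. The function $\Theta(t):=\sum_k(1+t/t_k)_+$ is convex, non-decreasing, continuous, and finite exactly for $t<0$. Moreover $\Theta(g(0))=0$, and $\Theta(g(\nabla\widetilde P))$ is integrable on $\bS$.

We add one more scalar component $w$, with gradient variable $\eta\in\R^2$. Define the convex functions
$$k_0=k_\infty:=B_1,\qquad k_i(\eta):=B_1(\eta)+\Theta_0\big(|\eta_1|-\sgn(i)\,\eta_2\big)\quad\text{for }i=\pm1,\pm2,\pm3 .$$
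Set
$$H(\xi,\eta):=\Theta(g(\xi))+k_i(\eta)\ \text{ if }X\in O_i,\qquad H(\xi,\eta):=\infty\ \text{ if }X\in Z .$$
Since $g\geqslant0$ over $Z$, we have $H\in\cC$. A map of finite energy gives a solution with $|\Psi(\nabla v)|\leqslant\delta\dist(\nabla v,Z)$ and $\nabla v\notin Z$ a.e.

\begin{lemma}\label{lemLabel}
Let $(x,s)$ be a deep node of a map of finite $H$-energy. For a.e.\ $y$ with $|y_1|\leqslant3$ and $|y_2|\leqslant1$, the matrix $\nabla v(x+sy)$ has a finite label $i$ with $|i-y_1|<11/20$.
\end{lemma}
\begin{proof}
Rescale the node to $(0,1)$. Let $t_-$ be the largest element of $\mathbb Z+\frac12$ with $t_-\leqslant y_1-1/20$, and let $t_+$ be the smallest with $t_+\geqslant y_1+1/20$. The set $O:=\{X\in W:t_-<t(X)<t_+\}$ has $\partial O\subset Z$, and it contains a ball of fixed radius about $\Phi(y)$.

For $Q=Q(y,r)$ we have $E(Q)+|A(Q)-\Phi(y)|\leqslant C(r+\tau/r)$, which is at most $\beta$ for $r=\sqrt\tau$. Thus
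$$A(Q)\in O,\qquad E(Q)\leqslant\beta,\qquad e_{\partial O}(Q)\leqslant0 .$$
A deep square with these properties is good by Lemma \ref{lemGood}. By Lemma \ref{lemPinch} the properties pass from $Q$ to $\sigma Q$. At a Lebesgue point we conclude that $\nabla v(y)\in\overline O$, and the assertion follows.
\end{proof}

\begin{proposition}\label{propH}
For every label $i$ and every $\lambda\geqslant0$, the integrand $H+\lambda\mathbf 1_{O_i}(X)$ belongs to $\cC\cap\cS$.
\end{proposition}
\begin{proof}
The integrand is continuous because $H=\infty$ over $Z$. Let $(u_j,w_j)$ and $\nu$ be as in Lemma \ref{lemBlow}. All nodes satisfy \eqref{eqSize}, so for large $j$ those centred in $Q(0,3/4)$ are deep.

\emph{Step 1: the sequence is calm.} By Proposition \ref{propNodes} a), the set $\cB_j$ is covered by the squares $Q(x,3L|s|)$, where $(x,s)$ ranges over the nodes centred in $Q(0,1/8)$. By the Vitali covering lemma it suffices to prove that $\sum s^2\to0$, uniformly over finite families of such nodes whose squares are disjoint. We may assume that all $s$ in the family have the same sign $\varsigma$.

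Starting from each node of the family, take $e_2$-successors repeatedly, and likewise $(-e_2)$-successors. Stop a chain when its centre leaves $Q(0,3/4)$. We obtain a countable collection of nodes $(x_l,s_l)$, all of sign $\varsigma$. Each chain moves monotonically in the vertical direction, so $\sum_l|s_l|<\infty$. Define
$$p_l(x):=|y_1|+\tfrac1{10}|y_2|\quad\text{with }y=\frac{x-x_l}{s_l},\qquad p:=\inf_lp_l,\qquad\psi:=\min\{3,\max\{1,p\}\}.$$
The function $3-\psi$ is a supremum of Lipschitz bumps. The $l$-th bump has support of area $O(s_l^2)$ and gradient of $\LL^1$ norm $O(|s_l|)$. Hence $\psi\in\WW^{1,1}$, and at almost every point only finitely many $p_l$ are less than $3$.

Let $x\in Q(0,1/2)$ satisfy $p(x)=p_l(x)<3$. Then node $l$ has a neighbour on each side in its chain. If $|y_2|>1$, then one of these neighbours would give a value smaller by at least $1/10-C\kappa>0$. Therefore $|y_2|\leqslant1$, and Lemma \ref{lemLabel} applies. It gives two conclusions, for almost every such $x$.

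If $p(x)\leqslant1$, then the label at $x$ is $-1$, $0$ or $1$.

If $1<p(x)<3$, then $9/10<|y_1|<3$, so the label $i$ is finite and has the sign of $y_1$. Finiteness of $k_i$ gives $\Delta:=\sgn(i)\partial_2w_j-|\partial_1w_j|>0$, and
$$\varsigma\,\nabla\psi\wedge\nabla w_j=\frac{\sgn(y_1)\,\partial_2w_j-\frac1{10}\sgn(y_2)\,\partial_1w_j}{|s_l|}\geqslant\frac{\Delta}{\varepsilon_j}.$$

Outside $\{1<p<3\}$ we have $\nabla\psi=0$ a.e. Take $\zeta\in C_c^\infty(Q(0,1/2))$ with $\zeta\geqslant0$ and $\zeta=1$ on $Q(0,1/4)$. Then
$$\Big|\int\zeta\,\nabla\psi\wedge\nabla w_j\,dx\Big|=\Big|\int\psi\,\nabla\zeta\wedge\nabla w_j\,dx\Big|\leqslant C .$$
Thus $\int_S\Delta\,dx\leqslant C\varepsilon_j$, where $S:=\{1<p<3\}\cap Q(0,1/4)$. The energy bounds $\int_S\log_+(1/\Delta)\,dx$. Splitting $S$ according to whether $\Delta>\sqrt{\varepsilon_j}$, we find
$$|S|\leqslant C\sqrt{\varepsilon_j}+\frac{2\,\II_H[u_j,w_j]}{\log(1/\varepsilon_j)}\longrightarrow0 .$$

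For a node $(x,s)$ of the original family, consider the rectangle $\{x+sy:|y_1-2|<1/10,\ |y_2|<1\}$. On it $p<3$ and the label is $2$, so it is contained in $S$ up to a null set. These rectangles are disjoint and have area $2s^2/5$. Hence $\sum s^2\leqslant\frac52|S|$, as required.

\emph{Step 2: the measure $\nu$ has a single label.} We have $\int H\,d\nu<\infty$, so $\nu$ gives no mass to $\{X\in Z\}$. Proposition \ref{propCalm} yields $V\leqslant C\delta^2(\dist(\bar X,Z)^2+V)$, and hence $V\leqslant C\delta^2\dist(\bar X,Z)^2$. It follows that $\bar X\notin Z$. Let $O$ be the labelled set containing $\bar X$.

Take $x\in Q(0,r_0)\setminus\cB_j$, so that all the squares $Q_k:=Q(x,\sigma^kr_0)$ are flat. We claim that
\begin{equation}\label{eqInd}
A(Q_k)\in O,\qquad\text{and either}\quad e_Z(Q_k)\leqslant0\quad\text{or}\quad|A(Q_k)|\leqslant2\varrho .
\end{equation}
For $k=0$ this holds when $j$ is large, because $A(Q_0)\to\bar X$ and $E(Q_0)^2\to V$ uniformly in $x$.

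Assume \eqref{eqInd} for some $k$. If $|A(Q_k)|>2\varrho$, then $E(Q_k)\leqslant\beta$ by flatness. So $Q_k$ is good, and Lemma \ref{lemPinch} gives \eqref{eqInd} for $k+1$. If $|A(Q_k)|\leqslant2\varrho$, then $O=O_\infty$, and flatness gives $|A(Q_{k+1})|\leqslant3\varrho$. Thus $A(Q_{k+1})\in O$ and $d_Z(Q_{k+1})\geqslant\varrho$. Since $Q_{k+1}$ is flat and $\beta\leqslant\sigma\varrho/4$, we again obtain \eqref{eqInd} for $k+1$.

Hence $\nabla v_j\in\overline O$ a.e.\ in $Q(0,r_0)\setminus\cB_j$, and $\nu$ is concentrated on $\{X\in O\}$.

Consequently the same convex function $k_i$ and the same additive constant occur at the barycentre and $\nu$-a.e. The remaining term $\Theta(g)$ satisfies Jensen's inequality by Proposition \ref{propCalm}. Lemma \ref{lemBlow} completes the proof.
\end{proof}

Although the stripes must have vanishing area, we are free to prescribe their positions.

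\begin{lemma}\label{lemStripes}
Let $\mathcal E_j$ satisfy ii) and iii) of Proposition \ref{propNest}, with the constant $K$ of this subsection. Then there are equi-Lipschitz maps $z_j\to0$ on $Q(0,1)$ such that $\II_H[z_j]\to0$ and $\nabla z_j(x)$ has label $0$ for a.e.\ $x$ with $x_1\in\bigcup\mathcal E_j$.
\end{lemma}
\begin{proof}
Choose a $2$-Lipschitz function $\vartheta$, with $|\vartheta|\leqslant1$, such that $\vartheta(t)=\sgn t$ for $1/2\leqslant|t|\leqslant7/2$ and $\vartheta(t)=0$ for $|t|\geqslant4$. To an interval $I\in\mathcal E_j$ with centre $c$ and length $s$ associate the map
$$x\mapsto\Big(s\widetilde P\Big(\frac{x_1-c}s,\frac{x_2}s\Big),\ \frac{sx_2}4\,\vartheta\Big(\frac{x_1-c}s\Big)\Big).$$
It is supported in $KI\times\R$, has label $0$ on $I\times\R$, and satisfies $|\eta|\leqslant1$ on $Q(0,1)$. Where the label is $i\in\{\pm1,\pm2,\pm3\}$ we have $\eta=(0,\sgn(i)s/4)$. Its energy on $Q(0,1)$ is therefore at most a constant times $s(1+\log(1/s))$. Let $z_j$ be the sum of these maps. Their supports do not overlap and $H(0)=0$, so iii) gives the claim.
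\end{proof}

\subsection{No Jensen condition is necessary and sufficient}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Take $H$ and $K$ from Section \ref{secStripes}. For this $K$, take $G=G_a$, $\xi_*$, $u_j$ and $\mathcal E_j$ from Proposition \ref{propNest}. Take $z_j$ from Lemma \ref{lemStripes}. Let $J$ be the matrix that exchanges the two coordinates of $\R^2$, and put
$$U_j(x):=\big(u_j(x),z_j(x),z_j(Jx)\big).$$
Let $m_0$ be the number of components of $U_j$. For larger $m$ we add zero components, and for larger $n$ we let $U_j$ be independent of the remaining variables. Choose $r\geqslant\sup_j\|\nabla U_j\|_\infty$.

For $\xi\in\R^{m\times n}$, let $\xi^0,\xi^1,\xi^2$ be the three blocks of its first two columns that correspond to the three parts of $U_j$. Define
$$F_-(\xi):=B_r(\xi)+H(\xi^1)+H(\xi^2J),\qquad F_+(\xi):=F_-(\xi)+G(\xi^0).$$
Both belong to $\cC\cap\cS$, by Propositions \ref{propG} and \ref{propH}. Set
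$$F(\xi):=\begin{cases}F_-(\xi)&\text{if $\xi^1$ or $\xi^2J$ has label $0$,}\\ F_+(\xi)&\text{otherwise.}\end{cases}$$
The labels are locally constant on $\{F_-<\infty\}$, and $F\geqslant F_-$. Hence $F\in\cC$.

To prove i), let $(\xi,\nu)$ satisfy \eqref{eqJensen} for all integrands in $\cC\cap\cS$. We may assume that $\int F\,d\nu<\infty$. Then $F_-(\xi)\leqslant\int F_-\,d\nu<\infty$, so $\xi^1$ has a label. Let $O$ be the set of matrices whose corresponding block has the same label. By Proposition \ref{propH}, the integrand $F_-+\lambda\mathbf 1_O$ belongs to $\cC\cap\cS$ for every $\lambda\geqslant0$. Thus
$$F_-(\xi)+\lambda\leqslant\int F_-\,d\nu+\lambda\,\nu(O),$$
and letting $\lambda\to\infty$ gives $\nu(O)=1$. The same argument applies to $\xi^2J$. Hence $F$ agrees with one and the same of the integrands $F_\pm$, both at $\xi$ and $\nu$-a.e. It therefore satisfies \eqref{eqJensen}.

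To prove ii), note that $U_j$ converges weakly* in $\WW^{1,\infty}$ to $\xi_0x$, where $\xi_0$ has first block $\xi_*$ and all other entries zero. The zero matrix has label $\infty$, so $F(\xi_0)=G(\xi_*)\in(0,\infty)$. If $x_1$ or $x_2$ lies in $\bigcup\mathcal E_j$, then one of the two labels of $\nabla U_j(x)$ is $0$. At almost every other point $G(\nabla u_j)=0$. Consequently, on $(-1,1)^n$,
$$\II_F[U_j]=\II_{F_-}[U_j]=2^{n-1}\int_{Q(0,1)}H(\nabla z_j)\,dx\longrightarrow0 .$$
Rescaling and restriction give such a sequence on any bounded open set.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lemSurface}]
For the torus let $z=e^{2\pi it}$ and $\gamma(t):=(z-z^2/2,\ z^2/2-z^3/3)\in\mathbb C^2=\R^4$. The first component of $\gamma$ is injective on $\R/\mathbb Z$. The derivative $\gamma'=2\pi i\,z(1-z)(1,z)$ is injective and vanishes at $0$, and $\gamma''$ never vanishes. Put
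$$\varphi(\theta):=\big(\gamma(\theta_1),\gamma(\theta_2),\gamma(\theta_1+\theta_2)\big).$$
The derivative of $\Phi$ in a direction $(a_1,a_2)\neq0$ has the blocks $a_1\gamma''\otimes e_1$, $a_2\gamma''\otimes e_2$ and $(a_1+a_2)\gamma''\otimes(e_1+e_2)$. At least two of them are non-zero, so this derivative has rank two.

For the cylinder let $z=e^{2\pi(\theta_1+i\theta_2)}$. Choose a smooth $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Choose a smooth $q$ that is positive on $(-3,3)$ and zero elsewhere. Put
$$\varphi(\theta):=\big(\chi(\theta_1)z,\ \chi(-\theta_1)z^{-1},\ (\theta_1^kq(\theta_1))_{k=0}^3\big)\in\mathbb C^2\times\R^4 .$$
By cubic Hermite interpolation, the derivative of the last block is non-zero and injective as a function of $\theta_1\in(-3,3)$. The gradient of the first block is the conformal matrix $2\pi z$ for $\theta_1\leqslant1$, and zero for $\theta_1\geqslant2$. The second block behaves symmetrically. Hence $\Phi$ is injective on $\widehat\bG$, and its derivative in every non-zero direction has rank two. Near $0$, the set $M$ lies in the linear space of matrices whose first two blocks are conformal and whose last block is zero. This space contains no rank-one matrix.

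In both cases, each point of $M$ has a neighbourhood in which $M$ lies in a smooth submanifold without rank-one tangents. Take local defining submersions of finitely many such submanifolds, multiply them by cut-off functions whose positivity sets cover $M$, and use the products as components of $\Psi$. Add one more component that vanishes exactly on $M$ and is constant outside a ball. Compactness gives \eqref{eqElliptic}. For the torus we take the submanifolds to be pieces of $M$ itself, which gives the bound on the distance.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemDecay}]
Let $Q=Q(0,1)$, $A=A(Q)$, $T=D\Psi(A)$ and $w=v-Ax$. Write $\|\cdot\|$ for the quadratic mean on $Q$. Taylor's formula gives $T\nabla w=\Psi(\nabla v)-\Psi(A)+O(|\nabla w|^2)$. Since $\nabla w$ has mean zero,
$$\|T\nabla w\|\leqslant\|\Psi(\nabla v)\|+CE_4(Q)^2 .$$
Let $w_0$ minimise $\|T\nabla w_0\|$ on $w+\WW^{1,2}_0$. By \eqref{eqElliptic} and Plancherel's theorem, $\|\nabla(w-w_0)\|\leqslant C\|T\nabla w\|$. The map $w_0$ solves a strongly elliptic system with constant coefficients, so $|\nabla^2w_0|\leqslant C\|\nabla w_0\|$ on $\frac12Q$. Thus $E(\sigma Q)\leqslant C\sigma E(Q)+C\sigma^{-1}\|T\nabla w\|$, with $C$ independent of $\sigma$. It remains to fix $\sigma$ small.
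\end{proof}

\begin{proof}[Proof of Lemma \ref{lemBMO}]
The field $Y:=X^\cF-A(Q)$ has mean zero and quadratic mean at most $E(Q)$. Its quadratic mean oscillation on every dyadic subsquare is at most $\beta$. Consider the maximal dyadic squares $Q'$ with $\fint_{Q'}|Y|^2>\beta^2$. Outside them $|Y|\leqslant\beta$ a.e. On each of them $\fint_{Q'}|Y|^2\leqslant4\beta^2$, so the John--Nirenberg inequality gives
$$\fint_{Q'}|Y|^4\leqslant C\beta^4\leqslant C\beta^2\fint_{Q'}|Y|^2 .$$
Summation proves the first inequality. The second follows because $X^\cF=\nabla v$ outside $\bigcup\cF$.
\end{proof}

\end{document}
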